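\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[On the Adolphson--Sperber theorem]{On the Adolphson--Sperber
theorem for the Jacobian ring of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f_1,\dots,f_r$ define a smooth projective complete intersection
over an arbitrary field and let $F=\sum_j y_jf_j$.  Adolphson and
Sperber described the degree-zero cohomology of the complex of
polynomial differential forms with boundary map $dF\wedge$.  We give a
short, self-contained proof of their theorem, including the case where
the characteristic divides one of the degrees.  It rests on a
Mayer--Vietoris sequence and one explicit cocycle.
\end{abstract}
\maketitle

\section{Introduction}

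Fix a field $K$ and homogeneous polynomials $f_1,\dots,f_r$ in
$x_1,\dots,x_n$ over $K$, with $\deg f_j=d_j\geq 1$.  Write
\[ S=K[x_1,\dots,x_n,y_1,\dots,y_r],\qquad F=\sum_{j=1}^r y_jf_j,
\qquad N=n+r. \]
We denote by $\Omega^\bullet$ the complex of differential forms
$\Omega^\bullet_{S/K}$ with boundary map
$\partial\omega=dF\wedge\omega$.  Its top cohomology
$H^N(\Omega^\bullet)$ is the {\it Jacobian ring}, the quotient of $S$
by the partial derivatives of $F$.  Forms carry a bigrading
$(\deg_1,\deg_2)$ in which $x_i$ and $dx_i$ have bidegree $(1,0)$,
while $y_j$ and $dy_j$ have bidegree $(-d_j,1)$.  Thus $dF$ has
bidegree $(0,1)$.  Let $C^{k,p}$ be the finite-dimensional space of
$k$-forms of bidegree $(0,p)$, let $H^{k,p}$ be the component of
$H^k(\Omega^\bullet)$ of bidegree $(0,p)$, and put
\[ \xi=df_1\wedge\cdots\wedge df_r\wedge dy_1\wedge\cdots\wedge dy_r
\in C^{2r,r}. \]

For a smooth complete intersection over ${\bf C}$, the spaces $H^{N,p}$
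give the Hodge components of the primitive cohomology, by work of
Griffiths~\cite{G}, Terasoma~\cite{T}, and Konno~\cite{K}; see also
Dimca~\cite{D} and Asakura and Saito~\cite{AsS}.  Adolphson and Sperber
studied all the $H^{k,p}$ over an arbitrary field, with a view to zeta
functions~\cite{AS2}.  Our aim is to give a simple proof of their main
result \cite[Theorem~1.6]{AS1}, which we now state.

\begin{theorem}\label{main}
Let $1\leq r<n$, and assume that $f_1,\dots,f_r$ cut out a smooth
complete intersection in ${\bf P}^{n-1}$, that is, $df_1,\dots,df_r$
are linearly independent at every nonzero common zero of the $f_j$ in
$\overline{K}{}^n$.\\
{\bf (a)} If $k\notin\{2r,N-1,N\}$, then $H^{k,p}=0$ for every $p$.\\
{\bf (b)} $H^{N,p}=0$ unless $r\leq p\leq n-1$.\\
{\bf (c)} If $r<n-1$, then $[\xi]$ is a basis of $H^{2r,r}$, and
$H^{2r,p}=0$ for $p\neq r$.\\
{\bf (d)} If $r<n-1$, then
\[ \dim_K H^{N-1,p}-\dim_K H^{N,p}=\begin{cases}
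1 & \text{if $d_1\cdots d_r=0$ in $K$ and $2p=N-2$,}\\
-1 & \text{if $d_1\cdots d_r=0$ in $K$ and $2p=N$,}\\
0 & \text{otherwise.}\end{cases} \]
{\bf (e)} If $r=n-1$, this difference is $1$ for $p=r$ and $0$ for
$p\neq r$.
\end{theorem}

The only earlier proof we know in this generality is the one in
\cite[Sections 2--4]{AS1}.  It starts from the de Rham--Saito
lemma~\cite{S}, proves a complement to that lemma, and obtains (a)--(c)
by a double induction and successive reductions modulo regular
sequences.  For (d) and (e) it computes the cohomology of an auxiliary
complex degree by degree, with separate arguments according to the size
of $n-r$ and the vanishing of $d_1\cdots d_r$.

Two observations replace these steps.  The first is that the critical
locus of $F$ lies in the union of the linear spaces $x=0$ and $y=0$, and
that the local cohomology along either one contains a single monomial
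form with $\deg_1=0$.  The Mayer--Vietoris sequence of section~2 then
gives (a) and (c) in section~3.  The second is that, if $\theta$ denotes
contraction with the Euler vector field of $\deg_1$, the product
\[ \prod_{j=1}^r(df_j\wedge dy_j-d_j) \]
is killed by $\partial+\theta$.  In section~4 this reduces the comparison
of $H^{N,p}$ and $H^{N-1,p}$ to the kernel and cokernel of
multiplication by $d_1\cdots d_r$ on $K$, which yields (b), (d), and (e)
together.  Apart from elementary homological algebra, we use only the
Nullstellensatz and the fact that fewer than $n$ forms of positive
degree have a common zero in ${\bf P}^{n-1}(\overline{K})$.  In
particular, we need no depth theory, no duality theorem, and no
information about the Hodge cohomology of complete intersections.

Several ingredients are borrowed.  The description of the critical locus
is the basis of the Cayley trick \cite{T,K}.  Combining \v{C}ech and
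Koszul complexes with Mayer--Vietoris sequences is a standard method in
multigraded commutative algebra; see \cite{BCN,CHN}.  Chiodo and
Nagel~\cite{CN} compare the complements of $x=0$ and $y=0$ in a related
topological computation over ${\bf C}$.  The idea of comparing the top
two cohomology groups by $\theta$, and the exactness of $\theta$ in every
characteristic, come from \cite[Section~4]{AS1}.  The components of the
product above are, up to sign, the forms $\xi_k$ of \cite[(4.23)]{AS1},
and the cocycle property amounts to the identities \cite[(4.26)]{AS1}.
Adding two anticommuting differentials is a familiar device from cyclic
homology and equivariant cohomology.  All that we use of these is proved
below.

\section{A Mayer--Vietoris sequence}

This section recalls some standard facts about local cohomology, with
proofs.  Unmarked tensor products are over $S$.  For a subset $Z$ of the
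variables, form the \v{C}ech complex
\[ L_Z=\bigotimes_{z\in Z}\bigl(S\to S[1/z]\bigr), \]
each factor being placed in degrees $0$ and $1$.  It is also the tensor
product over $K$ of the complexes $K[z]\hookrightarrow K[z,1/z]$ for
$z\in Z$ and the rings $K[z]$ for $z\notin Z$.  Hence its only
cohomology is a module $E_Z$ in degree $|Z|$.  A $K$-basis of $E_Z$
consists of the Laurent monomials in which the variables with negative
exponent are exactly those of $Z$.  For a bounded complex $M$ of free
$S$-modules we therefore have
\begin{equation}\label{loc}
H^k_Z(M):=H^k(L_Z\otimes M)\cong H^{k-|Z|}(E_Z\otimes M).
\end{equation}
We write $x$ for the set of all $x_i$ and $y$ for the set of all $y_j$.

\begin{lemma}\label{MV}
If $M[1/(x_iy_j)]$ is exact for all $i$ and $j$, there is a long exact
sequence
\[ \cdots\to H^k_{x\cup y}(M)\to H^k_x(M)\oplus H^k_y(M)\to H^k(M)\to
H^{k+1}_{x\cup y}(M)\to\cdots. \]
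\end{lemma}

{\it Proof}.  Let $\pi_Z:L_Z\to S$ be the projection onto the term of
degree $0$ and let $L_Z^+$ be its kernel.  Since $L_Z=S\oplus L_Z^+$ as
modules, the sequence of complexes
\[ 0\to\frac{L_x\otimes L_y}{L_x^+\otimes L_y^+}
\xrightarrow{(1\otimes\pi_y,\,\pi_x\otimes 1)} L_x\oplus L_y
\xrightarrow{\pi_x-\pi_y} S\to 0 \]
is exact.  Tensor it with $M$ and take cohomology.  Each term of
$L_x^+\otimes L_y^+$ is a direct sum of localizations of $S$, in each of
which some $x_iy_j$ is invertible.  So $L_x^+\otimes L_y^+\otimes M$ is
exact, and the left-hand complex contributes
$H^k(L_x\otimes L_y\otimes M)=H^k_{x\cup y}(M)$. \qed

\medskip
If $S$ is graded by assigning degrees to the variables and $M$ is a
complex of graded modules with boundary map of degree $0$, then all the
maps in this section preserve degrees.

\section{Complete intersections and local cohomology}

We assume from here on the hypotheses of Theorem~\ref{main}.  In this
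section we prove parts (a) and (c).  Smoothness enters only through the
next lemma.

\begin{lemma}\label{smooth}
{\bf (a)} The complex $\Omega^\bullet[1/(x_iy_j)]$ is exact for all $i$
and $j$.\\
{\bf (b)} We have $\partial\xi=0$ and $\xi\notin\partial\Omega^{2r-1}$.
\end{lemma}

{\it Proof}.  We have $dF=\sum_j f_j\,dy_j+\sum_j y_j\,df_j$.  Suppose
that $dF$ vanishes at $(u,v)\in\overline{K}{}^n\times\overline{K}{}^r$
and that $u\neq 0$.  Then all $f_j(u)=0$ and $\sum_j v_j\,df_j(u)=0$, so
$v=0$.  By the Nullstellensatz, the partial derivatives of $F$ generate
the unit ideal of $S[1/(x_iy_j)]$.  Some vector field with coefficients
in this ring therefore sends $F$ to $1$.  Contraction $\iota$ with it
satisfies $\iota\partial+\partial\iota=1$, which proves (a).

The formula for $dF$ shows that $\partial\xi=0$.  Since $r<n$, the $f_j$
have a nonzero common zero $u\in\overline{K}{}^n$.  At the point $(u,0)$
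the form $dF$ vanishes and $\xi$ does not.  Hence $\xi$ is not a
multiple of $dF$. \qed

\medskip
Consider a monomial form $x^ay^b\,dx_A\wedge dy_B$, where
$A\subseteq\{1,\dots,n\}$, $B\subseteq\{1,\dots,r\}$, and the exponents
may be negative.  Its {\it multidegree\/}
$(\alpha,\beta)\in{\bf Z}^n\times{\bf Z}^r$ is obtained from $(a,b)$ by
adding $1$ to $a_i$ for $i\in A$ and to $b_j$ for $j\in B$.  Then
\begin{equation}\label{deg}
\deg_1=\sum_i\alpha_i-\sum_j d_j\beta_j,\qquad \deg_2=\sum_j\beta_j.
\end{equation}
We also use the grading $\sigma=|A|-\sum_j b_j$, which equals $k-p$ on
$C^{k,p}$.  Both $\deg_1$ and $\sigma$ are preserved by $\partial$.

\begin{proposition}\label{low}
{\bf (a)} The space $\bigoplus_{k\leq N-2}\bigoplus_p H^{k,p}$ has basis
$[\xi]$ if $r<n-1$ and is zero if $r=n-1$.\\
{\bf (b)} $H^{N-1,p}=0$ for $p\geq n$.
\end{proposition}

{\it Proof}.  Let $H^k_Z$ denote the part of $H^k_Z(\Omega^\bullet)$ with
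$\deg_1=0$.  The basis monomials of $E_y\otimes\Omega^\bullet$ have all
$\alpha_i\geq 0$ and all $\beta_j\leq 0$, and those of
$E_x\otimes\Omega^\bullet$ satisfy the opposite inequalities.  In both
cases $\deg_1=0$ forces $(\alpha,\beta)=0$, by \eqref{deg}.  The parts of
these two complexes with $\deg_1=0$ are thus one-dimensional, spanned
respectively by
\[ \frac{dy_1\wedge\cdots\wedge dy_r}{y_1\cdots y_r}
\qquad\text{and}\qquad
\frac{dx_1\wedge\cdots\wedge dx_n}{x_1\cdots x_n}. \]
By \eqref{loc}, $H^{2r}_y\cong K$, $H^k_y=0$ for $k\neq 2r$, and
$H^k_x=0$ for $k\neq 2n$.  Also by \eqref{loc}, $H^k_{x\cup y}=0$ for
$k<N$.  Since $N<2n$, Lemmas \ref{MV} and \ref{smooth}(a) give exact
sequences
\[ 0\to H^k_y\to\bigoplus_p H^{k,p}\to H^{k+1}_{x\cup y}
\qquad(k\leq N-1). \]

For $k\leq N-2$ the last term is zero.  As $2r\leq N-2$ exactly when
$r<n-1$, part (a) follows from Lemma~\ref{smooth}(b).  Now take $k=N-1$.
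Both outer terms are concentrated in degrees $\sigma\geq r$, because
every $b_j$ is negative in the basis monomials of $E_y$ and
$E_{x\cup y}$.  So $H^{N-1,p}\neq 0$ implies $N-1-p\geq r$, which is (b).
\qed

\medskip
Since $\Omega^k=0$ for $k>N$, Proposition~\ref{low}(a) proves parts (a)
and (c) of Theorem~\ref{main}.

\section{Comparison of $H^{N}$ and $H^{N-1}$}

Let $\theta$ be the $S$-linear antiderivation of $\Omega^\bullet$ with
$\theta(dx_i)=x_i$ and $\theta(dy_j)=-d_jy_j$.  It preserves multidegrees
and $\theta^2=0$.  Euler's relation gives $\theta(df_j)=d_jf_j$, so
$\theta(dF)=0$ and $\theta\partial+\partial\theta=0$.  Put
\[ \overline{H}{}^{N-1,p}=\begin{cases}
H^{N-1,p}/K[\xi] & \text{if $p=r=n-1$,}\\
H^{N-1,p} & \text{otherwise,}\end{cases} \]
and let $\theta_p:H^{N,p}\to\overline{H}{}^{N-1,p}$ be the map induced by
$\theta$.  The rest of Theorem~\ref{main} will follow from the next
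statement (compare \cite[Theorem~4.4]{AS1}).

\begin{theorem}\label{top}
{\bf (a)} If $d_1\cdots d_r\neq 0$ in $K$, then every $\theta_p$ is
bijective.\\
{\bf (b)} If $d_1\cdots d_r=0$ in $K$, then $\ker\theta_p$ is
one-dimensional for $2p\in\{N-1,N\}$ and ${\rm coker}\,\theta_p$ is
one-dimensional for $2p\in\{N-2,N-1\}$.  All other kernels and cokernels
vanish.
\end{theorem}

Write $C^k=\bigoplus_p C^{k,p}$ and $C=\bigoplus_k C^k$.  The operator
$D=\partial+\theta$ on $C$ has square zero.  If $C^{k,p}$ is given the
{\it weight\/} $2p-k$, then $D$ raises weight by $1$.  We write
${\bf H}^w$ for $D$-cohomology in weight $w$.  Note that $C^{0,0}=K$ and
that $C^{k,0}=0$ for $k>0$.

\begin{lemma}\label{total}
Taking the constant term induces an isomorphism ${\bf H}^0(C)\cong K$,
and ${\bf H}^w(C)=0$ for $w\neq 0$.
\end{lemma}

{\it Proof}.  We must show that $D$ is exact on the subcomplex
$C_+=\bigoplus_{k}\bigoplus_{p>0}C^{k,p}$.  By \eqref{deg}, each
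multidegree occurring in $C_+$ has some $\alpha_i>0$.  Every monomial
form of this multidegree contains $x_i$ or $dx_i$, so
$h=(dx_i/x_i)\wedge$ maps the polynomial forms of this multidegree to
themselves.  As $\theta h+h\theta=1$, the map $\theta$ is exact on $C_+$.

Let $\omega\in C_+$ be a nonzero $D$-cocycle and let $\omega_k\in C^k$
be its component of lowest form degree.  Then $\theta\omega_k=0$, so
$\omega_k=\theta\eta$ for a $(k+1)$-form $\eta\in C_+$.  The cocycle
$\omega-D\eta$ involves only form degrees $>k$.  Form degrees are at
most $N$, so repeating this step shows that $\omega\in DC_+$. \qed

\medskip
The forms $\gamma_j=df_j\wedge dy_j-d_j\in C$ are even and of weight
$0$, and
\[ \theta\gamma_j=d_j(f_j\,dy_j+y_j\,df_j)
=-(f_j\,dy_j+y_j\,df_j)\wedge\gamma_j. \]
By the Leibniz rule, their product satisfies
\begin{equation}\label{Xi}
D\Xi=0,\qquad\text{where }\ \Xi=\gamma_1\wedge\cdots\wedge\gamma_r.
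\end{equation}
Call the nonzero component of highest form degree of an element of $C$
its {\it leading term}.  Then $\Xi$ has leading term $\pm\xi$ and
constant term $(-1)^rd_1\cdots d_r$.

Now truncate $C$ by setting
\[ T=(C^0\oplus\cdots\oplus C^{N-2})+\partial C^{N-2}+K\xi. \]
This subspace is graded by $k$ and $p$.  Because $2r\leq N-1$, it is
stable under $\partial$ and $\theta$ and contains $\Xi$.

\begin{lemma}\label{trunc}
The class of $\Xi$ is a basis of ${\bf H}^0(T)$, and ${\bf H}^w(T)=0$
for $w\neq 0$.
\end{lemma}

{\it Proof}.  The $\partial$-cohomology of $T$ agrees with that of $C$ in
form degrees $\leq N-2$.  In form degree $N-1$ it is spanned by $[\xi]$
if $r=n-1$ and is zero otherwise.  By Proposition~\ref{low}(a) and
Lemma~\ref{smooth}(b), the whole $\partial$-cohomology of $T$ has basis
$[\xi]$ in either case.

Suppose that the leading term $\omega_k$ of $\omega\in T$ is killed by
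$\partial$.  Then $\omega_k=c\xi+\partial\eta$, where $\eta\in T$ is a
$(k-1)$-form and $c\in K$ is zero unless $k=2r$.  Subtracting
$\pm c\,\Xi+D\eta$ from $\omega$ leaves only form degrees $<k$.  By
repetition, every $\omega\in T$ either lies in $K\Xi+DT$, in which case
$D\omega=0$ by \eqref{Xi}, or is congruent modulo $K\Xi+DT$ to an element
whose leading term $\omega'$ has $\partial\omega'\neq 0$.  In the second
case $D\omega$ has leading term $\partial\omega'$, so $D\omega\neq 0$,
and $D\omega\neq\Xi$ by Lemma~\ref{smooth}(b).  Thus the kernel of $D$ on
$T$ is $K\Xi+DT$, and $\Xi\notin DT$. \qed

\medskip
{\it Proof of Theorem}~\ref{top}.  Let $Q=C/T$.  By Lemmas \ref{total}
and \ref{trunc}, the cohomology sequence of $0\to T\to C\to Q\to 0$ shows
that ${\bf H}^w(Q)=0$ for $w\neq -1,0$ and that
\begin{equation}\label{four}
0\to{\bf H}^{-1}(Q)\to K\xrightarrow{(-1)^rd_1\cdots d_r}K\to
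{\bf H}^0(Q)\to 0
\end{equation}
is exact.  On the other hand, $Q$ contains only the form degrees $N-1$
and $N$.  Arranged by weight, it is the complex
\[ \cdots\to Q^{N-1,p-1}\xrightarrow{\partial}C^{N,p}
\xrightarrow{\theta}Q^{N-1,p}\xrightarrow{\partial}C^{N,p+1}\to\cdots, \]
where $Q^{N-1,p}$ is the image of $C^{N-1,p}$.  The first $\partial$
displayed has cokernel $H^{N,p}$ and the second has kernel
$\overline{H}{}^{N-1,p}$.  Therefore
\[ \ker\theta_p={\bf H}^{2p-N}(Q),\qquad
{\rm coker}\,\theta_p={\bf H}^{2p-N+1}(Q), \]
and both assertions follow from \eqref{four}. \qed

\medskip
We can now finish the proof of Theorem~\ref{main}.  By Theorem~\ref{top},
\[ \dim_K\overline{H}{}^{N-1,p}-\dim_K H^{N,p}
=\dim_K{\rm coker}\,\theta_p-\dim_K\ker\theta_p \]
equals the right-hand side of the formula in (d), for every $r<n$.  When
$r<n-1$, this is (d).  When $r=n-1$, the integer $N$ is odd and the
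difference is zero; since $[\xi]\neq 0$, we obtain (e).

It remains to prove (b).  Every $N$-form is divisible by
$dy_1\wedge\cdots\wedge dy_r$, so $C^{N,p}=0$ for $p<r$.  If $p\geq n$,
then $2p>N$, so $\theta_p$ is injective by Theorem~\ref{top}, and its
target is zero by Proposition~\ref{low}(b).  Hence $H^{N,p}=0$ in this
case as well. \qed

\end{document}
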